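\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\house}[1]{\overline{|#1|}}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\begin{center}
{\large {\bf Reciprocal Polynomials with Few Terms\\ and the Lind--Boyd Conjecture}}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
The Lind--Boyd conjecture predicts that the smallest Perron number $\alpha$ of degree $d$ is nonreciprocal and that $\alpha^d \to 2$. The published lower bounds for the house of a reciprocal algebraic integer are well below $2^{1/d}$, so they do not exclude reciprocal competitors. We show that there is an absolute constant $\kappa>2$ with the following properties. Let $\alpha$ be a reciprocal algebraic integer of degree $d$, not a root of unity, with minimal polynomial $P$. (i) If $P$ is congruent mod $2$ to a product of cyclotomic polynomials, the house of $\alpha$ exceeds $\kappa^{1/d}$. (ii) If $\alpha$ is nondegenerate and some cyclotomic multiple of $P$ has a bounded number of terms, the house is at least $(\kappa-o(1))^{1/d}$. Thus no reciprocal number of either kind is the smallest Perron number of a large degree. The second assertion follows from a theorem of Schinzel--Zassenhaus type for polynomials in several variables. We do not prove the full conjecture.

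\section{Introduction}\label{SecIntro}

In 1985 Boyd \cite{Boyd85} computed the smallest Perron number of each degree $d \le 12$. (A Perron number is a real algebraic integer which exceeds $1$ and the moduli of its other conjugates.) Lind had suggested that this is always the positive root of $x^d-x-1$. Boyd found that when $d>3$ is congruent to $3$ or $5$ mod $6$ one does better with
$$
\frac{x^{d+2}-x^4-1}{x^2-x+1} \quad\mbox{or}\quad \frac{x^{d+2}-x^2-1}{x^2-x+1}
$$
respectively. The corrected statement is the Lind--Boyd conjecture, which Wu \cite{Wu10} has verified for $d \le 24$. All these candidates are nonreciprocal, and they satisfy $\alpha^d \to 2$.

Let $\house{\alpha}$ denote the house of $\alpha$, the largest modulus of its conjugates. In even degree the conjecture raises the following question: if $\alpha$ is a reciprocal algebraic integer of degree $d$, not a root of unity, must $\house{\alpha}^{\,d}$ exceed $2$? Dimitrov's proof of the Schinzel--Zassenhaus conjecture \cite{Dimitrov} gives $\house{\alpha}^{\,d} \ge 2^{1/4}$. For reciprocal $\alpha$ with no conjugate on the unit circle he obtained $2^{1/2}$, and Pritsker \cite{Pritsker} raised this to $1.55\ldots$. On the experimental side, the reciprocal numbers of least house found by Wu and Zhang \cite{WuZhang} for $d \le 42$ are roots of polynomials with at most eight terms, and Stankov \cite{Stankov} has searched among such polynomials up to $d=180$.

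In Section \ref{SecCap} we estimate the capacity of a union of radial segments of two different lengths. In Section \ref{SecMod} we use this to find a constant $\kappa>2$ such that, with obvious exceptions, two reciprocal polynomials of degree $n$ which agree mod $2$ cannot both have all their zeros in $|z| \le \kappa^{1/n}$. This answers the question for polynomials with odd coefficients. Section \ref{SecMulti} treats polynomials in several variables, where a second polynomial is obtained at no cost by changing the signs of some variables. In the final section we answer the question for nondegenerate $\alpha$ of large degree whose minimal polynomials have cyclotomic multiples with a bounded number of terms.

These results fall short of the Lind--Boyd conjecture. We have not been able to remove the hypothesis on the number of terms, and we do not consider nonreciprocal numbers.

The plan of applying P\'olya's rationality theorem to a square root with integer coefficients is due to Dimitrov \cite{Dimitrov}. In effect he pairs a polynomial with the one whose zeros are the squares of its zeros, which squares the house. A change of signs leaves the zero-free tori unchanged, and so gains a factor of $2$ in the exponent. The passage from polynomials with few terms to polynomials in several variables follows Boyd \cite{Boyd81} and Lawton \cite{Lawton}.

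\paragraph{Notation:}
A polynomial $G$ of degree $n$ is {\em reciprocal} if $x^nG(1/x)=\pm G(x)$, and an algebraic integer is reciprocal if its minimal polynomial is. It is {\em nondegenerate} if no quotient of two distinct conjugates is a root of unity. Any product of the polynomials $\pm\Phi_l$, with repetitions allowed, is called {\em cyclotomic}. We define $G_2$ by $G_2(x^2)=G(x)G(-x)$. We write $\Cp E$ for the logarithmic capacity of $E$, and put $\sigma^+ := \max(\sigma,0)$.

\section{The capacity of a hedgehog}\label{SecCap}

Fix $n \ge 1$, and use coordinates $(\sigma,\theta)$ in the plane defined by
\begin{equation}\label{EqCoord}
z=\exp\big(2(\sigma+i\theta)/n\big), \qquad \theta \bmod \pi n \,.
\end{equation}
Put $h := \log 2$. By a theorem of Dubinin \cite{Dubinin}, a ``hedgehog'' made of the parts $\sigma \le h$ of $n$ rays has capacity at most $1$. We show that any of its spines may be traded for two shorter ones. We also show that cutting a gap in each long spine gives a definite saving; compare the detached slits used in \cite{Pritsker}.

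\begin{theorem}\label{ThCap}
There is an absolute constant $\epsilon>0$ with the following property. Take $p$ distinct ``long'' rays and $q$ distinct ``short'' rays from the origin, where $0<2p+q \le 2n$ and a short ray may coincide with a long one. Let $E$ consist of the origin, the part $\sigma \le 0$ of each short ray, and the parts $\sigma \le -3$ and $-1 \le \sigma \le h$ of each long ray. Then $\Cp E \le e^{-\epsilon/n}$.
\end{theorem}

\paragraph{Proof.}
(i) For a continuous function $V$ on the Riemann sphere with finite Dirichlet integral, put
$$
J(V) := \iint |\nabla V|^2 \, d\sigma \, d\theta - 2\int_0^{\pi n} V(0,\theta)\, d\theta \,.
$$
Let $g$ be the Green function of the complement of $E$ with pole at infinity. Put $V_0 := \frac n2 g-\sigma^+$ and $\gamma := V_0(\infty)=-\frac n2 \log \Cp E$. Off $E$, the distribution $-\Delta V_0$ is the measure $d\theta$ on $\sigma=0$. So, by Dirichlet's principle, $V_0$ minimizes $J$ among the functions equal to $-\sigma^+$ on $E$.

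By Green's formula, the Dirichlet integral of $\frac n2 g$ over $\sigma<T$ is $\pi n(T+\gamma)+o(1)$ as $T \to \infty$. Writing $\frac n2 g=V_0+\sigma^+$, we see that it is also $J(V_0)+2\pi n\gamma+\pi nT+o(1)$. Hence $J(V_0)=-\pi n\gamma$, and
\begin{equation}\label{EqDir}
\log \Cp E \le \frac{2J(V)}{\pi n^2} \quad \mbox{whenever } V=-\sigma^+ \mbox{ on } E \,.
\end{equation}

(ii) The rays divide the cylinder into $p+q$ strips, where two coincident rays bound a strip of width $0$. Each ray will be declared either {\em high} or {\em low}, in such a way that all long rays, and all rays coinciding with them, are high. Let
$$
\phi(\sigma) := \arccosh(e^\sigma/2) \quad (\sigma \ge h), \qquad \phi(\sigma) := 0 \quad (\sigma \le h)\,.
$$
Let $v$ equal $\phi$ on the high rays and $\sigma^+$ on the low rays, and extend it to each strip by the Poisson integral. Then $v \ge 0$, and $v=0$ on $E$. The function $\delta := \phi-\sigma^+$ decays exponentially as $|\sigma| \to \infty$, and hence so does $V := v-\sigma^+$.

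We compute the contribution to $J(V)$ of a strip of width $w>0$. Let $\hat V(\xi,\theta)$ be the Fourier transform of $V$ in $\sigma$. Then $W := 1-\xi^2\hat V$ satisfies $W_{\theta\theta}=\xi^2W$, and
$$
|\hat V_\theta|^2+\xi^2|\hat V|^2-2\,\mathrm{Re}\,\hat V
=\xi^{-4}\big(|W_\theta|^2+\xi^2|W|^2\big)-\xi^{-2} .
$$
If $W$ takes the values $A$ and $B$ on the two sides, Plancherel's theorem shows that the contribution is
\begin{equation}\label{EqStrip}
\frac1\pi\int_0^\infty \left( (|A|^2+|B|^2)\tanh\frac{\xi w}{2}-\xi w+\frac{|A-B|^2}{\sinh \xi w}\right)\frac{d\xi}{\xi^3}\,.
\end{equation}
On a low side $W=1$. For a high side we have, when $\mathrm{Re}\, s>0$,
$$
1+s^2\int_0^\infty \delta(\sigma)e^{-s\sigma}d\sigma
=s\int_h^\infty \frac{e^{-s\sigma}\,d\sigma}{\sqrt{1-4e^{-2\sigma}}}
=2^{-s}\sqrt\pi\;\frac{\Gamma(1+\frac s2)}{\Gamma(\frac12+\frac s2)}\,.
$$
Letting $s \to i\xi$ gives $|W|^2=\frac{\pi\xi}{2}\coth\frac{\pi\xi}{2}$.

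So a strip with two low sides contributes
$$
e_0(w)=-\frac{w^2}{2\pi}\int_0^\infty\frac{x-\tanh x}{x^3}\,dx=-\frac{7\zeta(3)}{2\pi^3}\,w^2 \le -0.135\,w^2 ,
$$
by the partial fraction expansion of $\tanh x$. A strip with two high sides contributes
$$
e_1(w)=\int_0^\infty\left(\frac{\tanh(\xi w/2)}{\tanh(\xi\pi/2)}-\frac w\pi\right)\frac{d\xi}{\xi^2}\,,
$$
a formula which also holds for $w=0$. Since $\sinh \xi w \ge \xi w$, a strip with one side of each kind contributes at most
$$
\tfrac12\big(e_0(w)+e_1(w)\big)+\frac1w\int \delta^2\,d\sigma \,.
$$

(iii) We need three estimates. First, $e_1$ is concave, $e_1(\pi)=0$, and
$e_1'(\pi)=\int_0^\infty (x/\sinh x-1)\,x^{-2}dx=-h$. Therefore
\begin{equation}\label{EqTan}
e_1(w) \le h(\pi-w)\,.
\end{equation}
Second, for $w \le \pi$ the bracket in the formula for $e_1$ is at most $1$. It is also at most $\pi w\xi^2/12$, because $\tanh x \le x$ and $x\coth x \le 1+x^2/3$. Integrating the smaller of these bounds gives
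\begin{equation}\label{EqNarrow}
e_1(w) \le \sqrt{\pi w/3}<0.724 \qquad (w \le 1/2)\,.
\end{equation}
Third, for $\sigma \ge h$ put $t=\sqrt{1-4e^{-2\sigma}}$. Then $|\delta|=\log\frac{2}{1+t} \le h(1-t)$ by convexity, so
\begin{equation}\label{EqDelta}
\int\delta^2\,d\sigma \le \frac{h^3}{3}+h^2\int_0^1\frac{t(1-t)}{1+t}\,dt
=\frac{h^3}{3}+h^2\Big(\frac32-2h\Big)<\frac16\,.
\end{equation}

Define the {\em surplus} of a strip of width $w$ with $j$ high sides to be $h\big(\frac{(2+j)\pi}{4}-w\big)$ minus its contribution to $J(V)$. Call the strip {\em narrow} if $w<1/2$. Put
$$
S(w) := 0.135\,w^2-0.694\,w+1.088 \,.
$$
Then $S(w) \ge 0.19$ for all $w$. Also $wS(w) \ge 0.38$ for $w \ge 1/2$, since this cubic has the value $0.387\ldots$ at $1/2$ and the value $0.47\ldots$ at its local minimum near $2.21$. We conclude:
\begin{itemize}
\item If $j=0$, the surplus is at least $S(w) \ge 0.19$.
\item If $j=2$, the surplus is nonnegative by \eqref{EqTan}. If the strip is also narrow, the surplus is at least $h(\pi-\frac12)-0.724>\frac{h\pi}{2}+0.01$, by \eqref{EqNarrow}.
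\item If $j=1$ and the strip is not narrow, then by \eqref{EqTan} and \eqref{EqDelta} the surplus is at least $\frac12S(w)-\frac1{6w} \ge 0.06\,S(w)>0.01$.
\end{itemize}

(iv) We now choose the high rays. Begin with the long rays. As long as some narrow strip has one high side and one low side, make the low side high and charge the change to that strip. No strip is charged twice, and at the end no narrow strip has $j=1$. If $\ell$ changes were made, then, since the widths add up to $\pi n$,
$$
J(V)=\frac{h\pi}{2}(2p+q+\ell-2n)-(\mbox{the sum of the surpluses})\,.
$$
Let $b$ be the number of strips which are narrow or have a low side. The charged strips absorb the term $h\pi\ell/2$. Since $h\pi/2>1$, we obtain
\begin{equation}\label{EqSum}
J(V) \le -(2n-2p-q)-0.01\,b \,.
\end{equation}

(v) At least $p+q-2b$ rays are not sides of any of these $b$ strips. Such a ray $\theta=\theta_0$ is long, and no other ray has $|\theta-\theta_0|<1/2$. Consider the strip of width $1/2$ on either side of it. By the maximum principle, $v$ dominates there the Poisson integral with boundary values $\phi$ on the ray and $0$ on the opposite side. Both functions vanish on the part $\sigma \le h$ of the ray. So on the segment $-3 \le \sigma \le -1$ each of the two normal derivatives of $v$ is at least an absolute constant $c_0>0$.

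Fix a smooth function $\beta \ge 0$ supported in $-3<\sigma<-1$, $|\theta|<1/4$, with $\int\beta(\sigma,0)\,d\sigma=1$. By Green's formula, adding $t\beta(\sigma,\theta-\theta_0)$ to $V$, with $t>0$, changes $J$ by at most
$$
-4c_0t+t^2\iint|\nabla\beta|^2 .
$$
For a suitable fixed $t$ this is at most $-\epsilon_0$, where $\epsilon_0$ is an absolute constant with $0<\epsilon_0 \le 0.005$. The supports of these modifications are disjoint from each other and from $E$. After making all of them, \eqref{EqSum} gives
$$
J \le -(2n-2p-q)-\epsilon_0(p+q) \le -\epsilon_0 n\,,
$$
and the theorem follows from \eqref{EqDir} with $\epsilon=2\epsilon_0/\pi$.~~~$\bsq$

\medskip
From now on we put
$$
\eta := \min(\epsilon/4,\,1/10), \qquad \kappa := 2e^{\eta}>2\,.
$$
The constant $\kappa$ is effectively computable, but we have not tried to make it large.

\section{Polynomials that agree mod 2}\label{SecMod}

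We use two known results. The first is the case $n=2$ of \cite[Theorem 1]{HRS} (see also \cite[\S2]{Dimitrov}): an element of $1+x\ZZ[[x]]$ which is congruent mod $4$ to the square of an element of $1+x\ZZ[[x]]$ is itself such a square. The second is P\'olya's theorem \cite{Polya}: if $E$ is a compact set with connected complement and $\Cp E<1$, then a series in $\ZZ[[1/z]]$ which extends analytically to the complement of $E$ is a rational function.

\begin{theorem}\label{ThMod}
Let $G,H \in \ZZ[x]$ be reciprocal polynomials of degree $n$, with $G(0)=H(0)=1$ and $G \equiv H \pmod 2$. If all their zeros lie in $|z| \le \kappa^{1/n}$, then $G_2H_2$ is a square in $\ZZ[x]$.
\end{theorem}

\paragraph{Proof.}
If $G=A(x^2)+xB(x^2)$, then $G_2=A^2-xB^2$. Thus $G_2$ mod $4$ is determined by $G$ mod $2$, and
$$
\Pi := G_2H_2 \equiv G_2^2 \pmod 4\,.
$$
Hence $\sqrt{\Pi} \in 1+x\ZZ[[x]]$.

Let $Z$ be the set of zeros of $\Pi$ of odd multiplicity. We must show that $Z$ is empty. Suppose it is not. It has an even number of elements, at most $2n$, and it is invariant under $z \mapsto 1/z$ and $z \mapsto 1/\bar z$. In the coordinates \eqref{EqCoord} its points have $|\sigma| \le \log\kappa=h+\eta$.

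Call a ray long if it contains a point of $Z$ off the unit circle, and short if it contains a point of $Z$ on the unit circle. The points off the circle occur in pairs $z$, $1/\bar z$ on a common ray, so $2p+q \le 2n$. Let $E$ be the set in Theorem \ref{ThCap}, and let $E' := e^{2\eta/n}E$. Then
$$
\Cp E' \le e^{(2\eta-\epsilon)/n}<1\,.
$$
Since $-1+\eta \le -h-\eta$, the set $E'$ contains $Z$. Its complement is connected.

A component of $E'$ which does not contain the origin is a segment of a ray which is long and not short, so it contains an even number of points of $Z$. The same is therefore true of the remaining component. It follows that $\sqrt{\Pi(1/z)}$ extends to a single-valued analytic function on the complement of $E'$. By P\'olya's theorem it is rational, which is impossible if $Z$ is nonempty.~~~$\bsq$

\medskip
Taking $H$ to be cyclotomic, we have:

\begin{cor}\label{CorOdd}
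Let $\alpha$ be a reciprocal algebraic integer of degree $d$, not a root of unity, whose minimal polynomial $P$ is congruent mod $2$ to a cyclotomic polynomial. Then $\house{\alpha}^{\,d}>\kappa$.
\end{cor}

\paragraph{Proof.}
Take a counterexample of least degree. By Theorem \ref{ThMod}, every zero of $P_2$ is multiple. So $-\alpha$ is a conjugate of $\alpha$, and $P(x)=Q(x^2)$.

Every cyclotomic polynomial is congruent mod $2$ to a product of $\Phi_l$ with $l$ odd, and these $\Phi_l$ are squarefree and pairwise coprime mod $2$. Since $P \equiv Q^2$, it follows that $Q$ is also congruent to a cyclotomic polynomial. Thus $\alpha^2$ is a counterexample of degree $d/2$, a contradiction.~~~$\bsq$

\medskip
For example, the corollary applies if all the coefficients of $P$ are odd. For such polynomials, reciprocal or not, Borwein, Dobrowolski and Mossinghoff \cite{BDM} obtained $\house{\alpha}^{\,d} \ge \sqrt3-o(1)$.

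\section{Polynomials in several variables}\label{SecMulti}

Let $F=\sum c_m\bx^m$ be a Laurent polynomial in $\bx=(x_1,\ldots,x_r)$ with integer coefficients. Its {\em exponents} are the $m \in \ZZ^r$ with $c_m \ne 0$. We call $F$ {\em reciprocal} if $\bx^{m}F(x_1^{-1},\ldots,x_r^{-1})=\pm F(\bx)$ for some $m$. We call it {\em normalized} if its exponents generate $\ZZ^r$, the origin is a vertex of their convex hull, and $c_0=1$. For $a \in \ZZ^r$ we write $F(x^a) := F(x^{a_1},\ldots,x^{a_r})$.

For $y \in \RR^r$ let $T_y$ be the torus $|x_i|=e^{-y_i}$, $1 \le i \le r$, and let $N(y)$ be the mean of $\log|F|$ over $T_y$. This is the Ronkin function of $F$, up to the sign of $y$, and it is convex \cite{PR}. In one variable, with $F(0)=1$, Jensen's formula shows that $N(y) \le 0$ if and only if $F$ has no zero in $|x|<e^{-y}$. So the following is a bound of Schinzel--Zassenhaus type.

\begin{theorem}\label{ThMulti}
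Let $r \ge 2$, and let $F$ be irreducible, reciprocal and normalized. Suppose that $N(y) \le 0$ and that $0 \le m \cdot y \le c$ for every exponent $m$ of $F$. Then $e^c \ge \kappa$.
\end{theorem}

\paragraph{Proof.}
Let $K$ be the open cone of vectors $u$ with $m \cdot u>0$ for all nonzero exponents $m$. It is nonempty, since the origin is a vertex. If $u \in K$ and $t$ is large, then $|F-1|<1$ on $T_{tu}$, and $N$ vanishes near $tu$. By convexity $N \ge 0$ everywhere, and $\{N=0\}$ is a convex set with nonempty interior $\Omega$.

On the union of the tori $T_u$, $u \in \Omega$, the Laplacian of $\log|F|$ in logarithmic coordinates is a nonnegative measure whose average over the tori is zero. So $F$ has no zeros on these tori. By convexity again, if $u \in \Omega \cap K$ then $tu \in \Omega$ for all $t \ge 1$.

The open segment from $y$ to any point of $\Omega \cap K$ lies in $\Omega \cap K$. After increasing $c$ by an arbitrarily small amount, we may therefore assume that $y \in \Omega \cap K$, that the coordinates of $y$ are linearly independent over $\QQ$, and that $m \cdot y<c$ for all exponents $m$.

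For a subgroup $\Gamma$ of $\{\pm1\}^r$ of order $4$, put
$$
F_\Gamma(\bx) := \prod_{\gamma \in \Gamma} F(\gamma_1x_1,\ldots,\gamma_rx_r)\,.
$$
The four factors are irreducible and have the same exponents and constant term. They are distinct, because the exponents generate $\ZZ^r$. Hence no two are associates, and $F_\Gamma$ is not a square. So the binomial expansion of $\sqrt{F_\Gamma}$, a formal series supported on the monoid $M$ generated by the exponents of $F$, has infinitely many nonzero terms. For each $\Gamma$ choose one of them whose exponent $m_\Gamma$ satisfies $m_\Gamma \cdot y>2c$.

Now choose a primitive vector $a \in \ZZ^r$ and $\tau>0$ with $\tau a$ so close to $y$ that
\begin{itemize}
\item[(a)] $\tau a \in \Omega \cap K$, and $m \cdot \tau a<c$ for all exponents $m$ of $F$;
\item[(b)] for every $\Gamma$ we have $m_\Gamma \cdot \tau a>2c$, and no other $m \in M$ satisfies $m \cdot a=m_\Gamma \cdot a$.
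\end{itemize}
The last condition can be met because, for $\tau a$ near $y$, we have $m \cdot \tau a \ge \frac12 m \cdot y$ on $M$, so only finitely many $m$ have to be considered.

Let $\gamma=((-1)^{a_1},\ldots,(-1)^{a_r})$, which is not the identity. Since $r \ge 2$, there is a $\gamma'$ such that $\gamma$ and $\gamma'$ generate a group $\Gamma$ of order $4$. Put
$$
G(x) := F(x^a), \qquad H(x) := F(\gamma_1'x^{a_1},\ldots,\gamma_r'x^{a_r})\,.
$$
These are reciprocal polynomials with constant term $1$, they are congruent mod $2$, and they have the same degree $n$, where $n\tau<c$. By (a) they have no zeros in $|x| \le e^{-\tau}$, so all their zeros lie in $|x|<e^{\tau}$.

On the other hand,
$$
G_2(x^2)H_2(x^2)=F_\Gamma(x^a)\,.
$$
This polynomial has degree $4n$, and by (b) its square root has a nonzero term of degree greater than $2n$. So $G_2H_2$ is not a square. Theorem \ref{ThMod} now gives $e^c>e^{n\tau}>\kappa$.~~~$\bsq$

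\paragraph{Examples.}
The theorem is false without the word ``reciprocal''. For $F=1-x_1-x_2$ and $y=(\log2,\log2)$ we have $N(y)=0$ and may take $e^c=2$. This is the polynomial behind the Lind--Boyd trinomials.

In the other direction, let $F=1-x_1(x_2^{-1}+1+x_2)+x_1^2$ and $y=(\log\frac{3+\sqrt5}{2},0)$. Then $N(y)=0$, so $\kappa$ cannot be replaced by anything larger than $\big(\frac{3+\sqrt5}{2}\big)^2=6.854\ldots$. The same constant occurs in McMullen's work on reciprocal Perron--Frobenius matrices \cite{McMullen}. Is it the best constant in Theorem \ref{ThMulti}?

\section{Polynomials with few terms}\label{SecFew}

We shall need three more known results.

\begin{itemize}
\item[(A)] If a polynomial has $k \ge 2$ nonzero terms, its coefficients have modulus at most $2^{k-2}$ times its Mahler measure \cite[Theorem 1]{DS}.
\item[(B)] The torsion points on a subvariety of $({\mathbb C}^*)^r$ lie in finitely many torsion translates of subtori, each contained in the subvariety \cite{Laurent}.
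\item[(C)] If $f$ is a monic complex polynomial with $k \ge 2$ nonzero terms, the set of points on the unit circle where $|f| \le t$ has measure at most $C_kt^{1/(k-1)}$, where $C_k$ depends only on $k$ \cite[Theorem 1]{Lawton}.
\end{itemize}

\begin{theorem}\label{ThFew}
Fix $k \ge 2$ and $1<B<\kappa$. There are only finitely many nondegenerate reciprocal algebraic integers $\alpha$, of any degree $d$, such that $\house{\alpha}^{\,d} \le B$ and the product of the minimal polynomial of $\alpha$ with some cyclotomic polynomial has at most $k$ nonzero terms.
\end{theorem}

\paragraph{Proof.}
Suppose there is an infinite sequence of such $\alpha$, with minimal polynomials $P$ and cyclotomic multipliers $C$. Then $d \to \infty$. We suppress the index, and pass to subsequences whenever necessary. The plan is to obtain all these $\alpha$ from one polynomial $F$ in several variables, and then to apply Theorem \ref{ThMulti}.

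The Mahler measure of $PC$ is at most $B$. So by (A) we may assume that
$$
PC=c_0+c_1x^{b_1}+\cdots+c_sx^{b_s}
$$
with $s$ and the $c_i$ fixed. By a diagonal argument we may also assume that, for each $m \in \ZZ^s$, the number $m \cdot b$ is either eventually zero or eventually nonzero. The $m$ of the first kind form a subgroup with torsion-free quotient, say $\ZZ^r$. Thus $PC=\tilde F(x^a)$, where $\tilde F$ is a fixed Laurent polynomial in $r$ variables and $a \in \ZZ^r$ satisfies
\begin{equation}\label{EqGen}
m \cdot a \ne 0 \quad \mbox{eventually, for each nonzero } m \in \ZZ^r .
\end{equation}

We may assume that $P$ divides $F(x^a)$ for a fixed irreducible factor $F$ of $\tilde F$. We may also assume that the numbers $m \cdot a$, for $m$ an exponent of $F$, are distinct and occur in a fixed order. After multiplying $F$ by a signed monomial, we have
\begin{equation}\label{EqFact}
F(x^a)=P(x)C_1(x)\,,
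\end{equation}
where $C_1$ is cyclotomic and the lowest term is the constant term $1$ of $F$. Replace $\ZZ^r$ by the subgroup generated by the exponents of $F$. This preserves irreducibility and \eqref{EqGen}, and $F$ is now normalized. The right side of \eqref{EqFact} is reciprocal, so $F$ is reciprocal by \eqref{EqGen}. Let $n$ be the degree of $F(x^a)$. Since the exponents generate $\ZZ^r$, we have $a=O(n)$.

We claim that $r \ge 2$. If $r=1$, then $F(x^a)$ is a polynomial in $x^{|a|}$ with $|a| \to \infty$. For a root of unity $\zeta$ of order $|a|$, the number $\zeta\alpha$ is then a zero of \eqref{EqFact}. It is not a root of unity, so it is a conjugate of $\alpha$, contrary to nondegeneracy.

Next we show that $d/n \to 1$. The hypersurface $F=0$ contains no torsion translate of a subtorus of codimension $1$, since otherwise $F$ would be an associate of some $\Phi_l(\bx^m)$ and we would have $r=1$. So by (B) there are finitely many pairs of linearly independent vectors $m,m' \in \ZZ^r$ such that every torsion point on $F=0$ satisfies $\bx^m=\bx^{m'}=1$ for one of these pairs. Every zero of $C_1$ therefore has order dividing one of the numbers
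$$
D=\gcd(m \cdot a,\;m' \cdot a)\,.
$$
Each $D$ is $o(n)$. For otherwise the integers $m \cdot a/D$ and $m' \cdot a/D$ would be constant along a subsequence, and this would give a relation contradicting \eqref{EqGen}. The multiplicity of a nonzero root of $F(x^a)$ is less than the number of terms of $F$. Hence $\deg C_1=o(n)$, as required.

Finally, fix $c$ with $B<e^c<\kappa$. We may assume that $ca/n$ converges to some $y \in \RR^r$. Then $0 \le m \cdot y \le c$ for all exponents $m$ of $F$. The zeros of \eqref{EqFact} have modulus at least $B^{-1/d}$, which eventually exceeds $e^{-c/n}$. So, by Jensen's formula, the polynomial
$$
f(x) := F\big((e^{-c/n}x)^a\big)
$$
satisfies $\int\log|f|=0$, where the integral denotes the mean over the unit circle.

By \eqref{EqGen} and Weyl's criterion, the closed curves $\{x^a : |x|=1\}$ become equidistributed on the unit torus. Hence, for each fixed $T>0$,
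$$
N(y) \le \lim \int \max(\log|f|,-T)\,.
$$
By (C), applied to the monic polynomial $x^nf(1/x)$, the last integral differs from $\int\log|f|$ by an amount which tends to $0$ as $T \to \infty$, uniformly along the sequence. Therefore $N(y) \le 0$. Theorem \ref{ThMulti} gives $e^c \ge \kappa$, a contradiction.~~~$\bsq$

\begin{cor}\label{CorPerron}
For every $k$ there is a $d_0$ with the following property. Let $\alpha$ be a reciprocal Perron number of degree $d \ge d_0$. Suppose that its minimal polynomial either has a cyclotomic multiple with at most $k$ nonzero terms, or is congruent mod $2$ to a cyclotomic polynomial. Then $\alpha$ exceeds the positive root of $x^d-x-1$. In particular, $\alpha$ is not the smallest Perron number of degree $d$.
\end{cor}

\paragraph{Proof.}
A Perron number is nondegenerate. Indeed, if a quotient of two distinct conjugates were a root of unity, then applying an automorphism would produce another conjugate of modulus $\alpha$. Fix $B$ with $2<B<\kappa$. By Theorem \ref{ThFew} or Corollary \ref{CorOdd}, $\alpha^d>B$ when $d$ is large.

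The polynomial $x^d-x-1$ is irreducible \cite{Selmer}. Its positive root $\lambda$ is a Perron number, since any other root $z$ satisfies $|z|^d<|z|+1$. As $\lambda^d=1+\lambda \to 2$, we have $\lambda<\alpha$ for large $d$.~~~$\bsq$

\end{document}
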